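# A short proof of the Morse index theorem for multiplicity one min-max hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marques and Neves proved that, for a bumpy metric and under a multiplicity one hypothesis, the critical set of a minimizing sequence for the $k$-width contains a minimal hypersurface of index exactly $k$. We give a short proof. Each hypersurface of the wrong index is removed from the critical set by a local modification of the sweepouts, and the classical Almgren–Pitts existence theorem is applied once, at the end. The proof uses no refinement of Pitts' combinatorial argument, no upper index bound, and neither Sharp's compactness theorem nor White's local min-max theorem.

## 1. Introduction

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $3\le n+1\le 7$, and let $k\ge1$. Let $\mathcal Z$ be the space of $n$-dimensional mod 2 boundaries in $M$. For $T\in\mathcal Z$ we write $\mathbf M(T)$, $|T|$ and $\|T\|$ for its mass, varifold and weight measure. We write $\mathbf F$ for Pitts' metric on varifolds. On cycles, $\mathbf F(S,T)$ is the flat distance plus $\mathbf F(|S|,|T|)$.

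Let $\bar\lambda$ generate $H^1(\mathcal Z;\mathbb Z_2)$ in the flat topology. A *$k$-sweepout* is an $\mathbf F$-continuous map $\Phi:X\to\mathcal Z$ on a simplicial complex with $\Phi^*\bar\lambda^k\neq0$. The *$k$-width* is
$$L=\omega_k(M,g)=\inf_\Phi\ \sup_{x}\ \mathbf M(\Phi(x))>0,$$
where the infimum is over all $k$-sweepouts. The *critical set* $\mathbf C(\{\Phi_i\})$ consists of the subsequential limits of sequences $|\Phi_i(x_i)|$ that have mass $L$.

An *embedded minimal cycle* is a varifold $\sum m_a|\Sigma_a|$, where the $m_a$ are positive integers and the $\Sigma_a$ are disjoint closed smooth embedded minimal hypersurfaces. Its index is $\sum\operatorname{index}(\Sigma_a)$. It is *nondegenerate* if no $\Sigma_a$ has a nontrivial Jacobi field.

**Theorem.** *Let $\Phi_i:X_i\to\mathcal Z$ be $k$-sweepouts with $\sup_x\mathbf M(\Phi_i(x))\to\omega_k(M,g)$. Suppose that every embedded minimal cycle in $\mathbf C(\{\Phi_i\})$ has multiplicity one and is nondegenerate. Then one of them has index exactly $k$ and bounds a domain.*

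Take $g$ bumpy and $\{\Phi_i\}$ minimizing in a homotopy class $\Pi$ of $k$-sweepouts with $\mathbf L(\Pi)=\omega_k(M,g)$. This gives the Main Theorem of Marques and Neves [MN21, Theorem 1.3] in full.

### Previous work

The bound $\operatorname{index}\le k$ was proved in [MN16], and the equality in [MN21]. Zhou [Zh20] then proved the multiplicity one conjecture.

The proof in [MN21] is the simplest I know of for this statement, and it is the one adapted in [MMN] to prove Morse inequalities. Chodosh and Mantoulidis [CM] proved the Allen–Cahn analogue by a fine PDE analysis, and Dey [Dey] compared the two min-max theories. One-parameter versions in other settings appear in [FB, An].

### What is new

The main contribution is the proof. In [MN21] the sweepouts are first deformed so that, away from finitely many smooth hypersurfaces, all masses are at most $L-\gamma$ for some $\gamma>0$. Producing this gap is the longest part of that paper. A surgery then pushes the maximal mass below $L$.

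We show that no gap is needed. The surgery works under the automatic bound $\mathbf M\le L+o(1)$ (Lemma 5). It then need not lower the maximal mass, but it removes the given hypersurface from the critical set, and this suffices. It also treats index $<k$ and index $>k$ together.

| In [MN21] | Here |
|---|---|
| Refined combinatorial argument (4.5–4.9) | Not needed |
| Deformation theorem of [MN16], compactness theorem of [Sha] | Not needed |
| Interpolation theory (§3) | One explicit formula (Lemma 1) |
| Wrong flat limits, via stable curvature estimates and the combinatorial argument (4.10–4.11) | Minimization in $k+1$ fixed open sets (§4) |
| White's local min-max theorem and its extension (§6) | A direct argument (§5) |

Several ideas are borrowed. The filling of a cycle in the unstable sphere is from [MN21]. The concave area functions and the removal of hypersurfaces one at a time are from [MN16]. Lemma 1(c) is a continuous form of the discrete interpolation in [Pit, Lemma 3.8] and [Zh17, Proposition 5.3]. Lemma 2 combines Pitts' replacements with a freezing argument in the spirit of [DT]. Lemma 4 uses White's penalization of unstable directions [Whi] and the selection principle of [CL, AFM]. All these steps are proved below, and no result of [MN21] is used.

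## 2. Background

Embed $M$ isometrically in $\mathbb R^J$. Let $\mathcal C$ be the space of finite perimeter sets in $M$, modulo null sets. For $U\in\mathcal C$ put $\mu_U=\|\partial U\|$ and $P(U)=\mathbf M(\partial U)$. We use the basic theory of such sets freely [Mag].

Convergence in $\mathbf F$ is equivalent to flat convergence together with convergence of the mass [Pit, 2.1(20)]. We give $\mathcal C$ the corresponding topology: $L^1$ convergence together with convergence of the perimeter. *Continuity and convergence refer to these two topologies unless we say otherwise.*

By the isoperimetric inequality, the flat norm of $\partial E$ is comparable to $\min\{\operatorname{vol}E,\operatorname{vol}(M\setminus E)\}$. So the map $\pi:\mathcal C\to\mathcal Z$, $\pi(U)=\partial U$, is a double cover identifying $U$ with $M\setminus U$.

Call $\Phi=\{\Phi_i\}$ an *optimal sequence* if each $\Phi_i$ is a $k$-sweepout on a finite $k$-dimensional complex $X_i$, and $\max_x\mathbf M(\Phi_i(x))\to L$. The cycles $\Phi_i(x)$ are its *slices*. Its *limit set* $\Lambda(\Phi)$ consists of all subsequential limits of sequences $|\Phi_i(x_i)|$, of any mass. This set is compact, and $\sup_x\mathbf F(|\Phi_i(x)|,\Lambda(\Phi))\to0$.

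Let $\mathcal E$ be the set of embedded minimal cycles of mass $L$. We quote three standard results.

**(A) Almgren–Pitts existence theorem** [Pit, SS, MN17]. *For every optimal sequence, $\Lambda(\Phi)\cap\mathcal E\ne\emptyset$.*

**(B) Approximation** [MN16, Proposition A.5]. *A continuous map from a finite complex to $\mathcal Z$ is a uniform $\mathbf F$-limit of maps continuous in the mass norm.* Close approximations are homotopic to the given map in the flat topology [MN17, Proposition 3.5].

**(C) Allard's theorem** [All, §8]. *Let $\Sigma$ be a closed smooth embedded hypersurface and let $G\subset M$ be open. Let $V_l\to|\Sigma|$ be integral varifolds with uniformly bounded generalized mean curvature in $G$. Then near any compact subset of $G$, for large $l$, $V_l$ is a multiplicity one normal graph over $\Sigma$. These graphs converge to $\Sigma$ in $C^{1,\alpha}$.*

In (A) the domains may depend on $i$. The theorem is stated in this form in [Li, §2.1], and we recall how it follows from [MN16, MN17].

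Embed $X_i$ in $(0,1)^{2k+1}$ and replace it by a cubical neighborhood that retracts onto it. Apply the pull-tight map [MN16, §3.7], which does not depend on the domain. Then apply (B) and restrict to fine grids. Pitts' theorem is stated in [MN17, Theorem 2.13] for varying subcomplexes of a fixed cube. It yields either a critical varifold that is almost minimizing in annuli, and hence lies in $\mathcal E$ [MN17, Theorem 2.11], or homotopic discrete families whose masses stay a fixed amount below $L$. The latter would extend to $k$-sweepouts of mass less than $L$ [MN17, 3.5, 3.10, 3.11], which is impossible.

## 3. Cutting and pasting

For a Morse function $f$ on $M$, sets $U,U'\in\mathcal C$ and $t\in\mathbb R$, put
$$[U,U']_t=(U\cap\{f\ge t\})\cup(U'\cap\{f<t\}).$$
As $t$ runs from $\min f$ to $\max f$, this set passes from $U$ to $U'$. It is jointly continuous in the $L^1$ topology, so $\mathcal C$ is contractible in that topology.

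Say that $f$ is *adapted* to $U$, or to $\partial U$, if $\mu_U\{f=t\}=0$ for every $t$. Let $\mathcal C_f\subset\mathcal C$ consist of the sets to which $f$ is adapted.

**Lemma 1.**

(a) *Given a family of cycles that is separable in the mass norm, every smooth function on $M$ is a uniform limit of Morse functions adapted to the whole family.*

(b) *The map $(U,U',t)\mapsto[U,U']_t$ is continuous from $\mathcal C_f\times\mathcal C_f\times\mathbb R$ to $\mathcal C$.*

(c) *If $U_l,U'\in\mathcal C_f$ and $U_l\to U'$ in $L^1$, then $\sup_tP([U_l,U']_t)\le P(U_l)+o(1)$.*

*Proof.* (a) Take a mass-dense sequence $T_l$ in the family and a finite measure $\mu=\sum c_l\|T_l\|$ with all $c_l>0$. Then $\mu$ has no atoms, and $\|T\|\ll\mu$ for every $T$ in the family.

Given a smooth $f_0$, put $f_e=f_0+\langle e,\cdot\rangle$ for $e\in\mathbb R^J$. For $y\ne y'$, the equation $f_e(y)=f_e(y')$ defines a hyperplane of vectors $e$. By Fubini's theorem, for almost every $e$ the set $\{(y,y'):f_e(y)=f_e(y')\}$ is $\mu\times\mu$-null. For such $e$, every level set of $f_e$ is $\mu$-null. By Sard's theorem, $f_e$ is also Morse for almost every $e$.

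For (b) and (c), let $U,U'\in\mathcal C_f$ and $E=U\triangle U'$, so that $\mu_E\le\mu_U+\mu_{U'}$. Put $\sigma(E,t)=\mathcal H^n(E^{(1)}\cap\{f=t\})$, where $E^{(1)}$ is the set of density points of $E$. The pasting formula for perimeters [Mag, Chapter 16] gives
$$P([U,U']_t)=\mu_U\{f>t\}+\mu_{U'}\{f<t\}+\sigma(E,t).\tag{1}$$

Fix $\eta>0$. In Morse coordinates the level sets of $f$ are quadrics, so they have uniformly small area near the critical points. Hence there is a smooth $\zeta:M\to[0,1]$, vanishing near the critical points, with $\mathcal H^n\{f=t,\ \zeta<1\}\le\eta$ for all $t$. Take $\psi\in C_c^\infty((-1,1);[0,1])$ with $\psi(0)=1$, and put
$$I_\eta(E,t)=\int_{E\cap\{f<t\}}\operatorname{div}\Big(\psi\Big(\frac{f-t}{\eta}\Big)\,\zeta\,\frac{\nabla f}{|\nabla f|}\Big).$$
This is continuous in $(E,t)\in L^1\times\mathbb R$, and it vanishes when $E=\emptyset$. The divergence theorem gives
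$$|\sigma(E,t)-I_\eta(E,t)|\le\eta+(\mu_U+\mu_{U'})\{t-\eta<f<t\}.\tag{2}$$

(b) Let $(U_l,U_l',t_l)\to(U,U',t)$. We must show that the perimeters in (1) converge. We have $\mu_{U_l}\to\mu_U$ and $\mu_{U'_l}\to\mu_{U'}$ weakly, and the limits vanish on level sets. So the first two terms of (1) converge. By (2),
$$\limsup_l|\sigma(U_l\triangle U_l',t_l)-\sigma(E,t)|\le2\eta+2(\mu_U+\mu_{U'})\{t-\eta<f<t\}.$$
The right side tends to $0$ with $\eta$.

(c) It suffices to consider convergent sequences $t_l\to t$. By (1) and (2),
$$P([U_l,U']_{t_l})\le P(U_l)-\mu_{U_l}\{f<t_l-\eta\}+\mu_{U'}\{f<t_l\}+\mu_{U'}\{t_l-\eta<f<t_l\}+\eta+o(1).$$
Lower semicontinuity gives $\liminf_l\mu_{U_l}\{f<t_l-\eta\}\ge\mu_{U'}\{f<t-\eta\}$. Therefore
$$\limsup_l\big(P([U_l,U']_{t_l})-P(U_l)\big)\le\eta+2\mu_{U'}\{t-\eta<f<t\}.$$
Let $\eta\to0$. ∎

## 4. Controlling the flat limit

Cycles can converge to $|\Sigma|$ as varifolds while cancelling in the flat limit. We prevent this by making the relevant slices stationary somewhere along each component of $\Sigma$.

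**Lemma 2.** *Let $G_0,\dots,G_k\subset M$ be disjoint open sets, and let $B_a\Subset G_a$ be nonempty and open. Let $X$ be a finite complex of dimension $k$, and let $\Phi:X\to\mathcal Z$ be mass-continuous. Let $K\subset O\subset X$, with $K$ compact and $O$ open, and let $\delta>0$. Then $\Phi$ is homotopic to a continuous map $\Psi$ such that:*

1. *$\Psi=\Phi$ outside $O$, and $\Psi(x)-\Phi(x)$ is supported in $\bigcup_aG_a$ for every $x$;*
2. *$\mathbf M(\Psi(x))\le\mathbf M(\Phi(x))+(k+1)\delta$ for every $x$;*
3. *for $x\in K$, the varifold $|\Psi(x)|$ is stationary in at least one $B_a$.*

*Proof.* **Step 1: one slice.** Fix $y\in X$ and $a\in\{0,\dots,k\}$, and write $\Phi(y)=\partial U_0$. Let $\mathcal A$ be the path component of $U_0$ in
$$\{U\in\mathcal C:\ U=U_0\text{ outside }B_a,\ \ P(U)<P(U_0)+\delta\}.$$
Take a minimizing sequence $E_l$ for $P$ on $\mathcal A$ with $P(E_l)\le P(U_0)$. A subsequence converges in $L^1$ to some $U_1\in\mathcal C$.

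Choose $f$ adapted to $U_1$ and all the $E_l$. By Lemma 1(b) and (c), for large $l$ the path $[E_l,U_1]_t$ stays in the displayed set. Thus $U_1\in\mathcal A$, and $U_1$ minimizes $P$ on $\mathcal A$ by lower semicontinuity. Flows compactly supported in $B_a$ keep $U_1$ in $\mathcal A$ for a short time, so $|\partial U_1|$ is stationary in $B_a$. Fix a path $(U_\tau)_{0\le\tau\le1}$ in $\mathcal A$ from $U_0$ to $U_1$.

**Step 2: nearby slices.** Near $y$, write $\Phi(x)=\partial U(x)$ with $U(x)$ continuous and $U(y)=U_0$. By Lemma 1(a), choose a new $f$, adapted to $\Phi(X)$, with $\overline{B_a}\subset\{f<0\}$ and $\{f\le0\}\subset G_a$. Follow first the path
$$[U(x),U_0]_t\quad(\min f\le t\le0),\qquad\text{and then}\qquad[U(x),U_\tau]_0\quad(0\le\tau\le1).$$
The first is continuous in $(x,t)$ by Lemma 1(b). The second is continuous in $(x,\tau)$, because its perimeter equals $P([U(x),U_0]_0)+P(U_\tau)-P(U_0)$.

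Let $H_{y,a}(x,\cdot):[0,1]\to\mathcal Z$ be the boundary of the concatenated path. It starts at $\Phi(x)$, changes it only within $G_a$, and ends at a cycle that is stationary in $B_a$.

For $x=y$, the first path is constant and the second is $U_\tau$. So $y$ has a neighborhood $O_y$ on which
$$\mathbf M(H_{y,a}(x,\tau))<\mathbf M(\Phi(x))+\delta\qquad\text{for all }\tau\text{ and }a.$$

**Step 3: patching.** Triangulate $X$ so finely that each closed vertex star of the barycentric subdivision lies in some $O_y$. Each vertex $\alpha$ of this subdivision is the barycenter of a simplex of some dimension $a(\alpha)\in\{0,\dots,k\}$. Adjacent vertices have different values of $a(\alpha)$. On the closed star of $\alpha$, put $H_\alpha=H_{y,a(\alpha)}$ for one such $y$.

Let $\beta_\alpha$ be the barycentric coordinates. Let $\theta:X\to[0,1]$ be continuous, equal to $1$ on $K$ and to $0$ outside $O$. Put $\tau_\alpha=\theta\beta_\alpha/\max_{\alpha'}\beta_{\alpha'}$ and
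$$\Psi(x)=\Phi(x)+\sum_{\alpha:\,\beta_\alpha(x)>0}\big(H_\alpha(x,\tau_\alpha(x))-\Phi(x)\big).$$
This map is flat-continuous. At each $x$ there are at most $k+1$ summands, and they are supported in different sets $G_a$. Hence
$$\mathbf M(\Psi(x))-\mathbf M(\Phi(x))=\sum_{\alpha:\,\beta_\alpha(x)>0}\big(\mathbf M(H_\alpha(x,\tau_\alpha(x)))-\mathbf M(\Phi(x))\big).$$
So $\mathbf M\circ\Psi$ is continuous, and therefore so is $\Psi$. Properties 1 and 2 follow from these formulas. Property 3 holds because at each point of $K$ some $\tau_\alpha$ equals $1$. Scaling $\theta$ down to $0$ gives the homotopy. ∎

**Proposition 3.** *Let $\Sigma$ be a closed smooth embedded hypersurface of area $L$, possibly disconnected. Let $\mathcal B$ be the closed $\mathbf F$-ball of radius $\rho>0$ about $|\Sigma|$. For every optimal sequence $\Phi$ there is an optimal sequence $\Psi$ of mass-continuous maps with $\Lambda(\Psi)\subset\Lambda(\Phi)\cup\mathcal B$ and the following property:*

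$(*)$ *If $|\Psi_i(x_i)|\to|\Sigma|$ along a subsequence, then $\Sigma\in\mathcal Z$ and $\Psi_i(x_i)\to\Sigma$ along that subsequence.*

*Proof.* By (B), we may assume that each $\Phi_i$ is mass-continuous. If $T'-T$ is supported in an open set $G$, then
$$\mathbf F(|T|,|T'|)\le\|T\|(G)+\|T'\|(G)=2\|T\|(G)+\mathbf M(T')-\mathbf M(T).\tag{3}$$

Make the following choices in order, with every open set meeting every component of $\Sigma$:

- an open set $G'$ with $\mathcal H^n(\Sigma\cap\overline{G'})<\rho/4$;
- a number $0<s<\rho/4$ such that $\|V\|(G')<\rho/4$ whenever $\mathbf F(V,|\Sigma|)<2s$;
- an open set $G\subset G'$ with $\mathcal H^n(\Sigma\cap\overline G)<s/2$;
- disjoint open sets $G_0,\dots,G_k\subset G$, and open sets $B_a\Subset G_a$.

Let $\Psi_i$ be given by Lemma 2 with $\delta=1/i$ and
$$K_i=\{x:\mathbf F(|\Phi_i(x)|,|\Sigma|)\le s\},\qquad O_i=\{x:\mathbf F(|\Phi_i(x)|,|\Sigma|)<2s\}.$$
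The sequence $\Psi$ is optimal. For $x\in O_i$, (3) gives $\mathbf F(|\Psi_i(x)|,|\Sigma|)\le\rho+(k+1)/i$. Hence $\Lambda(\Psi)\subset\Lambda(\Phi)\cup\mathcal B$.

Suppose that $|\Psi_i(x_i)|\to|\Sigma|$ along a subsequence. Then $\mathbf M(\Psi_i(x_i))\to L$, while $\mathbf M(\Phi_i(x_i))\le L+o(1)$. Applying (3) with $T=\Psi_i(x_i)$ gives
$$\limsup_i\mathbf F(|\Psi_i(x_i)|,|\Phi_i(x_i)|)\le2\mathcal H^n(\Sigma\cap\overline G)<s.$$
Thus $x_i\in K_i$ for large $i$.

Write $\Psi_i(x_i)=\partial U_i$. Every subsequence has a further subsequence along which $U_i\to U$ in $L^1$ and $|\partial U_i|$ is stationary in one fixed $B_a$. By lower semicontinuity, $\partial U$ is supported in $\Sigma$. By the constancy theorem, it is a union of components of $\Sigma$.

Now take any point of $\Sigma\cap B_a$. Near this point, (C) shows that $U_i$ is one side of a single graph converging to $\Sigma$. So $U$ is one side of $\Sigma$ there. Since $B_a$ meets every component of $\Sigma$, we get $\partial U=\Sigma$. This proves $(*)$.

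Finally, apply (B) to $\Psi_i$ with error tending to $0$. This preserves optimality, the limit set and $(*)$. ∎

## 5. Near a nondegenerate minimal boundary

In this section, $\Sigma=\partial\Omega$ is a closed smooth embedded nondegenerate minimal hypersurface of area $L$ and index $j$. Extend its outer unit normal to a smooth vector field $N$ on $M$ with $|N|\le1$.

Let $Q$ be the second variation form of $\Sigma$. Let $u_1,\dots,u_j$ be $L^2$-orthonormal eigenfunctions for its negative eigenvalues, extended smoothly to $M$. By nondegeneracy, there are $\kappa,c_0>0$ with
$$\tfrac12Q(w,w)+\kappa\sum_{b=1}^j\Big(\int_\Sigma wu_b\Big)^2\ge c_0\|w\|_{H^1}^2\qquad\text{for all }w\in H^1(\Sigma).\tag{4}$$
For $U\in\mathcal C$ put
$$d(U)=\operatorname{vol}(U\triangle\Omega),\qquad m(U)=\Big(\int_Uu_b-\int_\Omega u_b\Big)_{b=1}^j\in\mathbb R^j.$$

**Lemma 4.** *There is $\varepsilon_0>0$ such that $d(U)\le\varepsilon_0$, $m(U)=0$ and $P(U)\le L$ together imply $U=\Omega$.*

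*Proof.* Otherwise there are sets $U_l$ with $0<d(U_l)\to0$, $m(U_l)=0$ and $P(U_l)\le L$. Fix $C>\sup|\operatorname{div}N|$. Every $E\in\mathcal C$ satisfies
$$P(E)\ge\int_E\operatorname{div}N\ge L-C\,d(E).\tag{5}$$
By compactness and lower semicontinuity, the functional
$$E\mapsto P(E)+\kappa|m(E)|^2+2C\,|d(E)-d(U_l)|$$
has a minimizer $E_l$ in $\mathcal C$. Comparison with $U_l$ shows that the minimum is at most $L$. By (5), $2|d(E_l)-d(U_l)|\le d(E_l)$, so $0<d(E_l)\to0$. Since $P(E_l)\le L$, lower semicontinuity gives $E_l\to\Omega$ in $\mathcal C$. In particular $|\partial E_l|\to|\Sigma|$.

The two penalty terms are Lipschitz in $L^1$, uniformly in $l$. Thus $P(E_l)\le P(E)+C'\operatorname{vol}(E\triangle E_l)$ for all $E$, and so $|\partial E_l|$ has generalized mean curvature bounded by $C'$. By (C), for large $l$, $\partial E_l$ is the normal graph of a function $w_l\not\equiv0$, with $w_l\to0$ in $C^1$.

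Taylor expansion gives
$$P(E_l)=L+\tfrac12Q(w_l,w_l)+o(\|w_l\|^2_{H^1}),\qquad m_b(E_l)=\int_\Sigma w_lu_b+O(\|w_l\|_{L^2}^2).$$
By (4), $P(E_l)+\kappa|m(E_l)|^2>L$ for large $l$. This contradicts the bound on the minimum. ∎

For $v\in\mathbb R^j$, let $F_v$ be the time-one flow of $(\sum v_bu_b)N$, and put
$$A_U(v)=P(F_vU).$$
By the area formula, $A_U(v)$ is the integral against $|\partial U|$ of a smooth function depending smoothly on $v$. So $U\mapsto A_U$ is continuous from $\mathcal C$ to $C^2_{\rm loc}(\mathbb R^j)$, and $(v,U)\mapsto F_vU$ is continuous.

We have $\nabla A_\Omega(0)=0$, and $\nabla^2A_\Omega(0)=(Q(u_b,u_{b'}))$ is negative definite. The derivative of $v\mapsto m(F_v\Omega)$ at $0$ is the identity.

Let $D=\{v\in\mathbb R^j:|v|\le r\}$. For every sufficiently small $r>0$ there are therefore $c>0$ and a neighborhood $\mathcal N$ of $\Omega$ in $\mathcal C$ such that, for all $U\in\mathcal N$,
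$$\nabla^2A_U\le-2c\,\mathrm{Id}\ \text{ on }D,\qquad d(F_vU)\le\varepsilon_0\ \text{ on }D,\qquad m(F_vU)\cdot v>0\ \text{ on }\partial D.\tag{6}$$
In particular, $A_\Omega\le L-cr^2$ on $\partial D$. When $j=0$, we read $D=\{0\}$, $\partial D=\emptyset$ and $\nabla A_U=0$.

**Lemma 5.** *If $U_l\in\mathcal N$, $\limsup P(U_l)\le L$ and $\nabla A_{U_l}(0)=0$, then $U_l\to\Omega$.*

*Proof.* By (6) and Brouwer's theorem, there is $v_l\in D$ such that $E_l=F_{v_l}U_l$ has $m(E_l)=0$. By concavity,
$$P(E_l)\le P(U_l)-c|v_l|^2.$$
Every $L^1$ limit point of $E_l$ satisfies the hypotheses of Lemma 4. Hence $E_l\to\Omega$ in $L^1$, and $\liminf P(E_l)\ge L$. The displayed inequality now forces $v_l\to0$ and $P(U_l)\to L$. Thus $U_l=F_{v_l}^{-1}E_l\to\Omega$. ∎

## 6. Removing one hypersurface

**Proposition 6.** *Let $\Sigma$ be a closed smooth embedded nondegenerate minimal hypersurface of area $L$. Suppose that $\Sigma$ does not bound a domain, or that its index $j$ differs from $k$. Let $\mathcal B$ be a closed $\mathbf F$-ball of positive radius about $|\Sigma|$. Then for every optimal sequence $\Phi$ there is an optimal sequence $\Psi$ with*
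$$\Lambda(\Psi)\subset(\Lambda(\Phi)\cup\mathcal B)\setminus\{|\Sigma|\}.$$

*Proof.* By Proposition 3, we may assume that $\Phi$ consists of mass-continuous maps and satisfies $(*)$. If $\Sigma$ does not bound, then $(*)$ gives $|\Sigma|\notin\Lambda(\Phi)$, and we are done. So let $\Sigma=\partial\Omega$ and $j\ne k$, and use the notation of §5.

**Step 1: constants.** Take $r$ so small that $|\partial(F_v\Omega)|$ lies in the interior of $\mathcal B$ for all $v\in D$. By Lemma 1(a), fix $f$ adapted to $\Omega$ and to every slice of every $\Phi_i$.

We have $[\Omega,\Omega]_t=\Omega$ for all $t$. By Lemma 1(b) and compactness of $D\times[\min f,\max f]$, we may shrink $\mathcal N$ so that, for all $U\in\mathcal N\cap\mathcal C_f$ and all $t$,
$$|\partial(F_v[U,\Omega]_t)|\in\mathcal B\ \ \text{ for }v\in D,\qquad P(F_v[U,\Omega]_t)\le L-\tfrac12cr^2\ \ \text{ for }v\in\partial D.\tag{7}$$
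Fix $s>0$ such that $\pi$ has a continuous section over $\{T:\mathbf F(T,\Sigma)\le2s\}$ with values in $\mathcal N$. None of these choices depends on $i$.

**Step 2: the part to be replaced.** All chains have $\mathbb Z_2$ coefficients. Fix $i$, and choose a simplicial $k$-cycle $Z$ in $X_i$ with $\langle\bar\lambda^k,\Phi_{i\#}Z\rangle=1$. Subdivide so that the function $h(x)=\mathbf F(\Phi_i(x),\Sigma)$ oscillates by less than $s$ on each simplex.

Let $W$ be the sum of the $k$-simplices of $Z$ that meet $\{h\le s\}$. Let $Y$ be the support of $\partial W=\partial(Z-W)$. On the support of $Z-W$, and hence on $Y$, we have $h>s$. On the support of $W$ we have $h\le2s$, so the section gives a continuous lift $U(x)\in\mathcal N$ of $\Phi_i(x)$.

For large $i$,
$$\nabla A_{U(x)}(0)\neq0\qquad\text{for all }x\in Y.$$
Otherwise Lemma 5, applied along a subsequence, would contradict $h>s$. In particular, $Y$ is empty if $j=0$. Discard the finitely many exceptional $i$.

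**Step 3: a new filling.** Define a continuous map $v:Y\to\partial D$ by
$$v(x)=-r\,\frac{\nabla A_{U(x)}(0)}{|\nabla A_{U(x)}(0)|}.$$
Homotope $U|_Y$ to the map $x\mapsto F_{v(x)}\Omega$ in two stages:
$$F_{\tau v(x)}U(x)\quad(0\le\tau\le1),\qquad\text{then}\qquad F_{v(x)}[U(x),\Omega]_t\quad(\min f\le t\le\max f).$$
In the first stage, the concavity in (6) gives
$$P(F_{\tau v(x)}U(x))\le\mathbf M(\Phi_i(x))-cr^2\tau^2.\tag{8}$$

Suppose $j\ge1$. Since $j\ne k$, the reduced homology group $\tilde H_{k-1}(\partial D)=\tilde H_{k-1}(S^{j-1})$ vanishes. So $v_\#\partial W$ bounds a singular $k$-chain in $\partial D$. Map this chain to $\mathcal C$ by $v\mapsto F_v\Omega$, and add the chain swept out by $\partial W$ under the homotopy. The result is a singular $k$-chain $W'$ in $\mathcal C$ with
$$\partial W'=U_\#\partial W.$$
If $j=0$, the same identity holds with $W'=0$.

The cycle $W'-U_\#W$ is null-homologous in the $L^1$ topology, in which $\mathcal C$ is contractible. Therefore the cycle
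$$Z'=\Phi_{i\#}(Z-W)+\pi_\#W'$$
satisfies $\langle\bar\lambda^k,Z'\rangle=1$. Glue the simplices of $Z'$ along cancelling faces and subdivide [Hat, §2.1]. This gives a $k$-sweepout $\Psi_i$ on a finite $k$-dimensional complex, with the same image as $Z'$.

**Step 4: the new limit set.** Each slice of $\Psi_i$ is of one of three kinds:

- an old slice $\Phi_i(x)$ with $h(x)>s$;
- a first-stage slice, which comes from a point $x$ with $h(x)>s$ and satisfies (8);
- a slice of mass at most $L-\frac12cr^2$, by (7).

So $\Psi$ is optimal. By (7), the varifolds of all new slices lie in $\mathcal B$. Hence $\Lambda(\Psi)\subset\Lambda(\Phi)\cup\mathcal B$.

Suppose that slices of $\Psi_i$ converge to $|\Sigma|$ as varifolds along a subsequence. Their masses tend to $L$, so eventually they are of the first two kinds. For those of the second kind, (8) forces $\tau\to0$. In either case we obtain points $x_i$ with $|\Phi_i(x_i)|\to|\Sigma|$ and $\mathbf F(\Phi_i(x_i),\Sigma)>s$. This contradicts $(*)$. ∎

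## 7. Proof of the Theorem

Restrict each $\Phi_i$ to the support of a simplicial $k$-cycle on which $\Phi_i^*\bar\lambda^k$ is nonzero. This gives an optimal sequence, whose limit set $\Lambda_0$ satisfies $\Lambda_0\cap\mathcal E\subset\mathbf C(\{\Phi_i\})$. Suppose the conclusion fails. Then Proposition 6 applies to every element of $\Lambda_0\cap\mathcal E$.

Each such element $|\Sigma|$ is isolated in $\mathcal E$. Indeed, by (C) and elliptic regularity, elements of $\mathcal E$ converging to $|\Sigma|$ are eventually multiplicity one minimal graphs converging smoothly to $\Sigma$. By nondegeneracy and the inverse function theorem, they eventually equal $|\Sigma|$.

So $\Lambda_0\cap\mathcal E$ is a discrete subset of a compact metric space, and we can list it as a finite or infinite sequence $V_1,V_2,\dots$. Let $\mathcal B_p$ be the closed ball about $V_p$ of radius
$$\min\big\{\tfrac1p,\ \tfrac13\mathbf F(V_p,\mathcal E\setminus\{V_p\})\big\}.$$
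These balls are disjoint. The set $\Gamma=\Lambda_0\cup\bigcup_p\mathcal B_p$ is closed, and $\Gamma\cap\mathcal E=\{V_1,V_2,\dots\}$.

Apply Proposition 6 to $V_1,V_2,\dots$ in turn. We obtain optimal sequences whose limit sets satisfy
$$\Lambda_p\subset(\Lambda_{p-1}\cup\mathcal B_p)\setminus\{V_p\}\subset\Gamma.$$
Since $\Lambda_p$ is closed, it misses an open ball $\mathcal B_p'\subset\mathcal B_p$ about $V_p$. Since the balls $\mathcal B_q$ are disjoint, $\Lambda_q$ misses $\mathcal B'_p$ for every $q\ge p$.

If the list is finite, the last limit set misses $\mathcal E$, contradicting (A).

If the list is infinite, choose from the $q$-th sequence a sweepout $\Xi_q$ whose slices have mass at most $L+1/q$ and lie, as varifolds, within $1/q$ of $\Lambda_q$. Then $\{\Xi_q\}$ is an optimal sequence. Its limit set lies in $\Gamma$ and misses every $\mathcal B'_p$. It therefore misses $\mathcal E$, again contradicting (A). ∎
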